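\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\FBL}{\operatorname{FBL}}
\newcommand{\FN}{\mathrm{FN}f\!\mathrm{A}}
\newcommand{\FA}{\mathrm{FB}f\!\mathrm{A}}

\title{Free Banach $f$-Algebras are Semiprime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free Banach $f$-algebra generated by an arbitrary Banach
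space is semiprime, and that it is an algebra of continuous functions on the
dual unit ball. This answers a question of Mu\~noz-Lahoz and Tradacete, who
had settled the cases of finite-dimensional spaces and $L_1$-spaces. The proof
gives an explicit formula for the free norm and shows that this norm is always
computed by finite-dimensional semiprime algebras. We also identify the
functions in the free algebra: they are the sums of an element of the free
Banach lattice and a continuous function which is flat at the origin. Finally,
we apply the norm formula to subspaces, isometries and isomorphisms. In
contrast with the finite-dimensional situation, two equivalent norms on
$\ell_2$ can generate non-isomorphic free Banach $f$-algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A free object is specified by a universal property, and its existence usually
follows from general principles. To work with it, one needs a concrete model.
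For ordered structures, the natural candidate consists of functions of the
generators, and it is faithful when there are enough homomorphisms into the
real line. A norm introduces a second difficulty. The free object is then the
completion of an algebraic one, and a Cauchy sequence of functions may converge
to zero at every point without converging to zero in norm. Thus a faithful
representation can cease to be faithful after completion.

For vector lattices, both steps are well understood. Free vector lattices
consist of positively homogeneous piecewise linear functions; see
Baker~\cite{Baker}. De Pagter and Wickstead~\cite{dPW} constructed free Banach
lattices over sets. Avil\'es, Rodr\'iguez and Tradacete~\cite{ART} then found
a formula for the norm of the free Banach lattice $\FBL[E]$ over a Banach
space $E$, which realizes it as a lattice of homogeneous functions on $E^*$.
Much of the subsequent theory, developed by Oikhberg, Taylor, Tradacete and
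Troitsky~\cite{OTTT}, rests on this formula.

The $f$-algebras of Birkhoff and Pierce~\cite{BP} add to the lattice structure
a product which behaves like pointwise multiplication. Their equational theory
was studied by Henriksen and Isbell~\cite{HI}, and free lattice algebras were
considered more recently by Wickstead~\cite{Wickstead2017} and de
Jeu~\cite{deJeu}. In the memoir~\cite{MLT}, Mu\~noz-Lahoz and Tradacete
constructed the free Banach $f$-algebra $\FA[E]$. They proved that it is the
completion, under a maximal norm, of the sublattice-algebra $\FN[E]$ of
$C(B_{E^*})$ generated by $E$. This gives a canonical homomorphism
\begin{equation}\label{eq:representation}
 \FA[E]\longrightarrow C(B_{E^*}),
\end{equation}
which they showed to be injective exactly when $\FA[E]$ is semiprime, that is,
has no nonzero element of square zero. They established this when $E$ is
finite-dimensional or $E=L_1(\mu)$, and left the general case open. They also
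constructed a semiprime normed $f$-algebra whose completion is not semiprime,
so the answer must depend on the particular norm involved. As far as we know,
the general question has remained open.

Our main result answers it affirmatively for every Banach space
(Theorem~\ref{theo:main} and Corollary~\ref{cor:semiprime}). More precisely,
we prove that the free norm is
\begin{equation}\label{eq:intro-norm}
 \|f\|=\sup\Bigl\{\sum_{i=1}^N\lambda_i|f(x_i^*)|:\
 \lambda_i>0,\ x_i^*\in B_{E^*},\
 \sup_{x\in B_E}\sum_{i=1}^N\lambda_i|x_i^*(x)|\leq1\Bigr\}.
\end{equation}
For homogeneous functions the weights can be absorbed into the functionals,
and this becomes the formula of~\cite{ART}. It also follows that the free norm
is computed by operators into finite-dimensional semiprime Banach
$f$-algebras, a property obtained in~\cite{MLT} for $L_1$-spaces. No
approximation property of $E$ is required.

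The proof has two steps. The first works inside principal ideals, where the
product is a weighted pointwise product, and bounds the free norm by the cost
of dominating a function by a sum $\sum_k|\delta_{y_k}|$. For this step we
follow Mart\'inez-Fern\'andez and Tradacete, who combine principal ideals with
such a majorant formula for free products of Banach lattices
\cite[proof of Proposition~5.2]{MFT}. For free Banach lattices, descriptions
of this kind appear in \cite[Proposition~2.4]{Oikhberg} and
\cite[Lemma~4.2]{PMT}; see also Troitsky~\cite{Troitsky}. The second step
shows that the cost of domination equals \eqref{eq:intro-norm}
(Theorem~\ref{theo:duality}). As in~\cite{ART}, we cut a positive functional
into finitely many pieces and replace each piece by a point evaluation. The
new difficulty is that our functions are not homogeneous, so the points cannot
be rescaled and must remain in $B_{E^*}$. Pieces away from the origin have
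finite mass, and we use their barycenters. Pieces near the origin may have
infinite mass, but there the function is almost homogeneous.

The formula leads to a description of the range of
\eqref{eq:representation}. Every element of $\FA[E]$ has a homogeneous
first-order part at the origin, which belongs to $\FBL[E]$. Apart from
continuity, the existence of such a first-order part is the only condition
for membership (Theorem~\ref{theo:decomposition}).

We then compare the two free constructions. We characterize the subspaces
whose inclusion induces an embedding of free Banach $f$-algebras
(Proposition~\ref{prop:subspaces}), and show that even a hyperplane can fail
to do so (Example~\ref{ex:hyperplane}). Two spaces generate isometric free
Banach $f$-algebras precisely when they generate isometric free Banach
lattices (Proposition~\ref{prop:isometries}). The isomorphic theories are
different. Spaces of the same finite dimension generate isomorphic free Banach
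$f$-algebras~\cite{MLT}, but there is a renorming $E$ of $\ell_2$ for which
$\FA[E]$ is not isomorphic to $\FA[\ell_2]$ (Theorem~\ref{theo:renorming}).

Section~\ref{sec:preliminaries} contains the algebraic preliminaries. The norm
formula and semiprimeness are proved in Section~\ref{sec:norm}.
Section~\ref{sec:functions} describes the free algebra as a space of
functions, and Section~\ref{sec:consequences} treats subspaces, isometries and
isomorphisms.

\subsection{Statement on AI use}
The proofs and the text of this paper were produced by an AI model. They have
not been checked with a proof assistant.

\section{Preliminaries on Banach \texorpdfstring{$f$}{f}-algebras}
\label{sec:preliminaries}

Scalars are real. An \emph{$f$-algebra} is a vector lattice with an
associative bilinear product such that products of positive elements are
positive, and $a\wedge b=0$ implies $(ca)\wedge b=(ac)\wedge b=0$ for all
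$c\geq0$. It is a \emph{Banach $f$-algebra} if it carries a complete
submultiplicative lattice norm. A \emph{homomorphism} is a linear map
preserving the product and the lattice operations, and an \emph{isomorphism}
is a bijective homomorphism. Homomorphisms between Banach $f$-algebras are
positive, hence bounded.

We use three classical facts. First, Archimedean $f$-algebras, and in
particular Banach $f$-algebras, are commutative~\cite{BP}. Second, if $u>0$
belongs to a Banach lattice $A$, then the principal ideal
\[
 A_u=\{a\in A:|a|\leq cu\text{ for some }c>0\}
\]
is lattice isomorphic to $C(K)$ for a compact Hausdorff space $K$, with $u$
corresponding to $\one$; this is Kakutani's theorem \cite[Section~2.1]{MN}.
Third, an orthomorphism $S$ of a Banach lattice, that is, an order bounded
band preserving operator, satisfies $|Sb|\leq\|S\|\,|b|$ for every $b$; see
\cite{Wickstead1977} or \cite[Section~3.1]{MN}. This applies to multiplication
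by a fixed element of a Banach $f$-algebra.

Let $E$ be a Banach space. The \emph{free Banach $f$-algebra} over $E$ is a
Banach $f$-algebra $\FA[E]$ containing a linear isometric copy of $E$, such
that every contractive operator from $E$ into a Banach $f$-algebra has a
unique extension to a contractive homomorphism on $\FA[E]$. It is unique up to
an isometric isomorphism fixing $E$.

Dual balls always carry the weak$^*$ topology. For $x\in E$, define
$\delta_x\in C(B_{E^*})$ by $\delta_x(x^*)=x^*(x)$. We write $\FVL[E]$ for the
vector sublattice, and $\FN[E]$ for the sublattice-algebra, of $C(B_{E^*})$
generated by these functions. By~\cite{ART}, the free Banach lattice $\FBL[E]$
is the closure of $\FVL[E]$, among positively homogeneous functions, for the
norm
\begin{equation}\label{eq:fbl-norm}
 \|f\|_{\FBL[E]}=\sup\Bigl\{\sum_{i=1}^N|f(x_i^*)|:\
 \sup_{x\in B_E}\sum_{i=1}^N|x_i^*(x)|\leq1\Bigr\}.
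\end{equation}

\subsection{Expressions and rescaled products}

An \emph{expression} $\Phi$ in $n$ variables is a formal term built from the
variables by linear combinations, lattice operations and products. For
$s\geq0$, let $\Phi_s:\R^n\to\R$ be its evaluation in $\R$ equipped with the
product $(a,b)\mapsto sab$. Thus $\Phi_1$ is the usual evaluation, while
$\Phi_0$ is a lattice-linear function. These rescaled products also underlie
the finite-dimensional model in~\cite{MLT}.

\begin{lema}\label{lema:expressions}
The function $(s,t)\mapsto\Phi_s(t)$ is continuous on
$[0,\infty)\times\R^n$, and
\begin{equation}\label{eq:scaling}
 \Phi_s(rt)=r\,\Phi_{sr}(t)\qquad(r,s\geq0,\ t\in\R^n).
\end{equation}
\end{lema}

\begin{proof}
Both assertions hold for the variables and pass to linear combinations and
lattice operations. If $\Phi=\Phi'\Phi''$, then $\Phi_s=s\Phi'_s\Phi''_s$.
Continuity is again preserved, and
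\[
 \Phi_s(rt)=sr^2\,\Phi'_{sr}(t)\Phi''_{sr}(t)=r\,\Phi_{sr}(t).\qedhere
\]
\end{proof}

Every $f\in\FN[E]$ has the form $f=\Phi(\delta_{x_1},\ldots,\delta_{x_n})$.
Once such a representation is fixed, we put
\begin{equation}\label{eq:notation}
 \pi(x^*)=(x^*(x_1),\ldots,x^*(x_n)),\qquad
 u=\sum_{j=1}^n|\delta_{x_j}|,\qquad M=\sum_{j=1}^n\|x_j\|,
\end{equation}
where $\pi$ is defined on all of $E^*$. On $B_{E^*}$ we have $0\leq u\leq M$,
and $f$ vanishes wherever $u$ does. Where $u>0$, the vector $\pi/u$ lies in
$B_{\ell_1^n}$, and \eqref{eq:scaling} gives
\begin{equation}\label{eq:polar}
 f(x^*)=u(x^*)\,\Phi_{u(x^*)}\Bigl(\frac{\pi(x^*)}{u(x^*)}\Bigr).
\end{equation}

\subsection{Principal ideals}

Write $r(a)=\lim_n\|a^n\|^{1/n}$ for the spectral radius. The next lemma is a
normed version of the classical description of $f$-algebra products by
weights; compare Conrad~\cite{Conrad}.

\begin{lema}\label{lema:local}
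Let $A$ be a Banach $f$-algebra, let $0<e\in A$, and let $a\mapsto\tilde a$ be
the Kakutani representation of $A_e$ as $C(K)$. Then $A_e$ is a subalgebra,
and there is $w\in C(K)_+$ such that
\[
 \widetilde{ab}=w\,\tilde a\,\tilde b
 \quad\text{and}\quad
 \|w\tilde a\|_\infty\leq r(a)\qquad(a,b\in A_e).
\]
\end{lema}

\begin{proof}
The bound for orthomorphisms gives $|ab|\leq\|a\|\,|b|$, so $A_e$ is a
subalgebra. Fix $k\in K$. Applying this inequality to $b-\tilde b(k)e$, whose
representative vanishes at $k$, we obtain
$\widetilde{ab}(k)=\widetilde{ae}(k)\,\tilde b(k)$. Let $w$ represent $e^2$.
The same identity and commutativity give $\widetilde{ae}=w\tilde a$. This
proves the product formula and the inequality $\|w\tilde a\|_\infty\leq\|a\|$.
Since $a^n$ is represented by $w^{n-1}\tilde a^n$, the last inequality applied
to $a^n$ reads $\|w\tilde a\|_\infty^n\leq\|a^n\|$. Take $n$th roots and let
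$n\to\infty$.
\end{proof}

For contractive operators, the following proposition is due to Mu\~noz-Lahoz
and Tradacete~\cite{MLT}. We give a proof under a weaker hypothesis.

\begin{prop}\label{prop:algebraic}
Let $A$ be a Banach $f$-algebra and let $T:E\to A$ be a linear map such that
$r(Tx)\leq\|x\|$ for all $x\in E$. Then there is a unique homomorphism
$T_0:\FN[E]\to A$ with $T_0\delta_x=Tx$ for all $x\in E$.
\end{prop}

\begin{proof}
Suppose that $\Phi(\delta_{x_1},\ldots,\delta_{x_n})=0$ on $B_{E^*}$. It
suffices to prove that $a=\Phi(Tx_1,\ldots,Tx_n)$ is zero. Put
$e=\sum_j|Tx_j|$, which we may assume to be nonzero, and use the notation of
Lemma~\ref{lema:local}. Fix $k\in K$. On $G=\operatorname{span}\{x_1,\ldots,x_n\}$
consider the functional $g^*(x)=\widetilde{Tx}(k)$, and set
$t=(g^*(x_1),\ldots,g^*(x_n))$. The lemma gives
\[
 \tilde a(k)=\Phi_{w(k)}(t),\qquad w(k)\|g^*\|_{G^*}\leq1.
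\]
Whenever $s>0$ and $s\|g^*\|_{G^*}\leq1$, the functional $sg^*$ extends to an
element of $B_{E^*}$, and therefore $s\Phi_s(t)=\Phi_1(st)=0$. If $w(k)>0$,
take $s=w(k)$. If $w(k)=0$, let $s\downarrow0$ and use continuity. In both
cases $\tilde a(k)=0$.
\end{proof}

\section{The free norm and semiprimeness}\label{sec:norm}

\subsection{Admissible families}

\begin{defin}
A finite family $(\lambda_i,x_i^*)_{i}$ in $(0,\infty)\times B_{E^*}$ is
\emph{admissible} if
\[
 \sum_i\lambda_i|x_i^*(x)|\leq\|x\|\qquad(x\in E).
\]
For $f:B_{E^*}\to\R$, let $\|f\|_*$ be the supremum of
$\sum_i\lambda_i|f(x_i^*)|$ over all admissible families. Put
\[
 \mathcal H[E]=\{f\in C(B_{E^*}):\|f\|_*<\infty\}.
\]
\end{defin}

\begin{prop}\label{prop:ambient}
With the pointwise operations and the norm $\|\cdot\|_*$, the space
$\mathcal H[E]$ is a Banach $f$-algebra. For $f\in\mathcal H[E]$,
$g\in C(B_{E^*})$ and $x\in E$,
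\begin{equation}\label{eq:basic}
 \|f\|_\infty\leq\|f\|_*,\qquad \|gf\|_*\leq\|g\|_\infty\|f\|_*,\qquad
 \|\delta_x\|_*=\|x\|.
\end{equation}
\end{prop}

\begin{proof}
Each one-element family $(1,x^*)$ with $x^*\in B_{E^*}$ is admissible, which
gives the first inequality. The other two assertions in \eqref{eq:basic}
follow from this and the definition. Hence $\|\cdot\|_*$ is a
submultiplicative lattice norm. A Cauchy sequence $(f_n)$ converges uniformly
to some $f\in C(B_{E^*})$. Testing on one admissible family at a time gives
$\|f-f_n\|_*\leq\liminf_m\|f_m-f_n\|_*$, so $f\in\mathcal H[E]$ and
$f_n\to f$ in norm.
\end{proof}

\subsection{Majorants}

Let $\mathcal D$ be the vector lattice of all functions $g:B_{E^*}\to\R$,
continuous or not, for which
\[
 p(g)=\inf\Bigl\{\sum_{k=1}^m\|y_k\|:\
 y_1,\ldots,y_m\in E,\ |g|\leq\sum_{k=1}^m|\delta_{y_k}|\Bigr\}
\]
is finite. Then $p$ is a lattice seminorm on $\mathcal D$, and
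$\FN[E]\subseteq\mathcal D$ by \eqref{eq:polar}. The following equality is the
main step of the paper.

\begin{theo}\label{theo:duality}
For every Banach space $E$ and every $f\in\FN[E]$, we have $p(f)=\|f\|_*$.
\end{theo}

\begin{proof}
If $|f|\leq\sum_k|\delta_{y_k}|$, then $\|f\|_*\leq\sum_k\|y_k\|$. Thus
$\|f\|_*\leq p(f)$. For the converse we may assume $f\geq0$. Write
$f=\Phi(\delta_{x_1},\ldots,\delta_{x_n})$, and let $\pi,u,M$ be as in
\eqref{eq:notation}.

The map $g\mapsto p(g^+)$ is sublinear on $\mathcal D$. By the Hahn--Banach
theorem, there is a linear functional $\varphi$ on $\mathcal D$ such that
\[
 \varphi(f)=p(f),\qquad \varphi(g)\leq p(g^+)\quad(g\in\mathcal D).
\]
In particular, $\varphi$ is positive and $\varphi(|\delta_x|)\leq\|x\|$ for
all $x\in E$. We will replace $\varphi$ by an admissible family.

Fix $\varepsilon>0$. By Lemma~\ref{lema:expressions}, there is $0<\eta\leq1$
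such that
\begin{equation}\label{eq:uniform}
 |\Phi_s(t)-\Phi_{s'}(t')|\leq\varepsilon
\end{equation}
whenever $s,s'\in[0,M+1]$ and $t,t'\in B_{\ell_1^n}$ satisfy $|s-s'|\leq\eta$
and $\|t-t'\|_1\leq\eta$. Cover $B_{\ell_1^n}$ by finitely many compact convex
subsets of diameter at most $\eta$. Partition $\{x^*\in B_{E^*}:u(x^*)>0\}$
into finitely many nonempty sets $S_i$ so that, for each $i$, there are an
integer $k_i\geq1$ and a member $C_i$ of the cover with
\[
 (k_i-1)\eta<u\leq k_i\eta
 \quad\text{and}\quad \pi/u\in C_i\qquad\text{on }S_i.
\]
Note that $k_i\eta\leq M+1$. Define
\[
 m_i=\varphi(\one_{S_i}u),\qquad
 z_i^*(x)=\varphi(\one_{S_i}\delta_x)\quad(x\in E).
\]
Since the sets $S_i$ are disjoint and $\varphi$ is positive,
\begin{equation}\label{eq:weak-sum}
 \sum_i|z_i^*(x)|\leq\varphi(|\delta_x|)\leq\|x\|\qquad(x\in E).
\end{equation}
In particular, $z_i^*\in E^*$. By \eqref{eq:polar}, $f$ is bounded by a
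multiple of $u$. Hence $\varphi(\one_{S_i}f)=0$ when $m_i=0$, and we discard
these indices.

For the remaining indices, put $t_i=\pi(z_i^*)/m_i$. We claim that
$t_i\in C_i$. Indeed, let $\ell$ be a linear functional on $\R^n$ with
$\ell\leq c$ on $C_i$. Then $\one_{S_i}(\ell\circ\pi)\leq c\,\one_{S_i}u$, and
applying $\varphi$ gives $\ell(t_i)\leq c$. The claim follows because $C_i$ is
closed and convex.

Next we choose $\lambda_i>0$ such that
\begin{equation}\label{eq:weights}
 x_i^*:=\frac{z_i^*}{\lambda_i}\in B_{E^*},\qquad
 s_i:=\frac{m_i}{\lambda_i}\in[(k_i-1)\eta,k_i\eta].
\end{equation}
If $k_i=1$, every sufficiently large $\lambda_i$ works. If $k_i\geq2$, then
$\one_{S_i}\leq u/\eta$, so $\one_{S_i}\in\mathcal D$ and we can take
$\lambda_i=\varphi(\one_{S_i})$. Positivity of $\varphi$ gives
\[
 (k_i-1)\eta\lambda_i\leq m_i\leq k_i\eta\lambda_i,\qquad
 |z_i^*(x)|\leq\varphi(\one_{S_i}|\delta_x|)\leq\lambda_i\|x\|.
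\]
Thus $\lambda_i>0$ and \eqref{eq:weights} holds in this case too.

By \eqref{eq:weak-sum}, the family $(\lambda_i,x_i^*)_i$ is admissible. Since
$\pi(x_i^*)=s_it_i$, formula \eqref{eq:scaling} yields
\[
 \lambda_if(x_i^*)=\lambda_i\Phi_1(s_it_i)=m_i\Phi_{s_i}(t_i).
\]
On $S_i$ we have $|u-s_i|\leq\eta$ and $\|\pi/u-t_i\|_1\leq\eta$. Therefore
\eqref{eq:polar} and \eqref{eq:uniform} give
$f\leq(\Phi_{s_i}(t_i)+\varepsilon)u$ on $S_i$, and so
\[
 \varphi(\one_{S_i}f)\leq\lambda_if(x_i^*)+\varepsilon m_i.
\]
As $f$ vanishes where $u$ does, summing over $i$ gives
\[
 p(f)=\varphi(f)\leq\|f\|_*+\varepsilon\varphi(u)\leq\|f\|_*+\varepsilon M.
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\subsection{The universal property}

\begin{theo}\label{theo:main}
Let $E$ be a Banach space. The closure of $\FN[E]$ in $\mathcal H[E]$,
together with the map $x\mapsto\delta_x$, is the free Banach $f$-algebra over
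$E$. More precisely, a bounded operator $T$ from $E$ into a Banach $f$-algebra
extends to a homomorphism $\widehat T$ on this closure if and only if
\[
 r(Tx)\leq\|x\|\qquad(x\in E).
\]
In that case the extension is unique and $\|\widehat T\|=\|T\|$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:ambient}, the closure is a Banach $f$-algebra and
$x\mapsto\delta_x$ is an isometry. The condition on $T$ is necessary because
bounded homomorphisms do not increase the spectral radius. Suppose that it
holds, and let $T_0$ be given by Proposition~\ref{prop:algebraic}. If
$f\in\FN[E]$ and $|f|\leq\sum_k|\delta_{y_k}|$, then
$|T_0f|\leq\sum_k|Ty_k|$. By Theorem~\ref{theo:duality},
\[
 \|T_0f\|\leq\|T\|\,p(f)=\|T\|\,\|f\|_*.
\]
Hence $T_0$ extends continuously to a homomorphism of norm at most $\|T\|$.
Its norm is exactly $\|T\|$ because it extends $T$. Uniqueness follows from
the density of $\FN[E]$. Finally, contractive operators satisfy the condition,
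since $r(a)\leq\|a\|$.
\end{proof}

From now on, $\FA[E]$ denotes this algebra of functions, and we write
$\|\cdot\|$ for its norm.

\begin{cor}\label{cor:semiprime}
For every Banach space $E$, the following hold.
\begin{enumerate}
\item The canonical homomorphism $\FA[E]\to C(B_{E^*})$ is injective.
\item The algebra $\FA[E]$ is semiprime.
\item For every $f\in\FA[E]$, we have $\|f\|=\sup\|\widehat Tf\|$, where $T$
ranges over the contractive operators from $E$ into finite-dimensional
semiprime Banach $f$-algebras.
\end{enumerate}
\end{cor}

\begin{proof}
The canonical homomorphism is the inclusion, which gives (1) and (2). For (3),
let $(\lambda_i,x_i^*)_{i=1}^N$ be admissible. With the coordinatewise
operations and the norm
\[
 \|a\|=\max\Bigl\{\max_i|a_i|,\ \sum_i\lambda_i|a_i|\Bigr\},
\]
the space $\R^N$ is a semiprime Banach $f$-algebra. The operator
$Tx=(x_i^*(x))_i$ is contractive, and $\widehat Tf=(f(x_i^*))_i$. Thus
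$\sum_i\lambda_i|f(x_i^*)|\leq\|\widehat Tf\|$. Taking suprema gives one
inequality, and the other is part of the universal property.
\end{proof}

In particular, the results of~\cite{MLT} which assume semiprimeness hold for
all Banach spaces. For instance, it is proved there that $\FN[E]$ is order
dense in $\FA[E]$ whenever the latter is semiprime.

\section{The free algebra as a space of functions}\label{sec:functions}

We now determine which continuous functions belong to $\FA[E]$. The first
lemma shows that there is no restriction away from the origin.

\begin{lema}\label{lema:away}
Let $E$ be a Banach space.
\begin{enumerate}
\item If $g\in C(B_{E^*})$ and $f\in\FA[E]$, then $gf\in\FA[E]$.
\item Every $f\in C(B_{E^*})$ which vanishes on a neighborhood of $0$ is a
product of two elements of $\FA[E]$.
\item If $f\in\FA[E]$ and $\|f\|<c$, there is a sequence $(y_k)$ in $E$ with
$\sum_k\|y_k\|<c$ and $|f|\leq\sum_k|\delta_{y_k}|$ pointwise.
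\end{enumerate}
\end{lema}

\begin{proof}
Assertion (1) is clear for $g\in\FN[E]+\R\one$. These functions are uniformly
dense by the Stone--Weierstrass theorem, so (1) follows from \eqref{eq:basic}.
For (2), choose $u=\sum_{j=1}^n|\delta_{x_j}|$ such that $f=0$ on $\{u<1\}$.
Then $f=(gu)u$ with $g=f/(u\vee\one)^2$, and (1) applies. For (3), write
$f=\sum_nf_n$ with $f_n\in\FN[E]$ and $\sum_n\|f_n\|<c$, and apply
Theorem~\ref{theo:duality} to each $f_n$.
\end{proof}

On positively homogeneous functions, \eqref{eq:intro-norm} and
\eqref{eq:fbl-norm} agree, as one sees by replacing $(\lambda_i,x_i^*)$ with
$(1,\lambda_ix_i^*)$. Hence $\FBL[E]$ is a closed sublattice of $\FA[E]$, with
the same norm.

\begin{prop}\label{prop:projection}
For $0<s\leq1$, put $D_sf(x^*)=s^{-1}f(sx^*)$. For every $f\in\FA[E]$, the
limit
\[
 Pf=\lim_{s\downarrow0}D_sf
\]
exists in $\FA[E]$. The map $P$ is a contractive lattice projection onto
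$\FBL[E]$ which vanishes on all products.
\end{prop}

\begin{proof}
If $(\lambda_i,x_i^*)_i$ is admissible, so is $(\lambda_i/s,sx_i^*)_i$. Thus
$D_s$ is a contractive lattice homomorphism on $\mathcal H[E]$. Let
$f=\Phi(\delta_{x_1},\ldots,\delta_{x_n})$, with the notation of
\eqref{eq:notation}. By \eqref{eq:scaling}, $D_sf=\Phi_s\circ\pi$, which
belongs to $\FN[E]$. Moreover, $\Phi_0\circ\pi\in\FVL[E]$, and pointwise
\begin{equation}\label{eq:first-order}
 |D_sf-\Phi_0\circ\pi|\leq\omega(su)\,u\leq\omega(sM)\,u,
\end{equation}
where
\[
 \omega(\rho)=\sup\{|\Phi_{s'}(t)-\Phi_0(t)|:0\leq s'\leq\rho,\
 t\in B_{\ell_1^n}\}.
\]
Since $\omega(\rho)\to0$ as $\rho\downarrow0$, we get
$D_sf\to\Phi_0\circ\pi$ in norm. By contractivity and density, the limit
exists for all $f\in\FA[E]$ and lies in $\FBL[E]$. Each $D_s$ fixes $\FBL[E]$,
so $P$ is a contractive lattice projection. Finally,
$D_s(fg)=s\,(D_sf)(D_sg)$ has norm at most $s\|f\|\|g\|$.
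\end{proof}

\begin{defin}
A function $f\in C(B_{E^*})$ is \emph{flat at the origin} if, for every
$\varepsilon>0$, there are a neighborhood $U$ of $0$ in $B_{E^*}$ and a
sequence $(y_k)$ in $E$ such that
\[
 \sum_k\|y_k\|<\varepsilon
 \qquad\text{and}\qquad |f|\leq\sum_k|\delta_{y_k}|\quad\text{on }U.
\]
These functions form an ideal of $C(B_{E^*})$, denoted by $Q[E]$.
\end{defin}

\begin{theo}\label{theo:decomposition}
For every Banach space $E$,
\[
 \FA[E]=\FBL[E]\oplus Q[E].
\]
Moreover, $Q[E]=\ker P$ is the closed linear span of the products in $\FA[E]$,
and $\FA[E]/Q[E]$ is lattice isometric to $\FBL[E]$.
\end{theo}

\begin{proof}
Let $f\in Q[E]$ and $\varepsilon>0$, and choose $U$ and $(y_k)$ as in the
definition. Take $g\in C(B_{E^*})$ with $0\leq g\leq1$, equal to $1$ near $0$
and to $0$ outside $U$. Then $\|gf\|_*<\varepsilon$, while $(1-g)f$ is a
product in $\FA[E]$ by Lemma~\ref{lema:away}(2). Thus $Q[E]$ is contained in
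the closed span of the products, which is contained in $\ker P$.

Conversely, let $f\in\ker P$ and $\varepsilon>0$. Choose
$g=\Phi(\delta_{x_1},\ldots,\delta_{x_n})$ with $\|f-g\|<\varepsilon/4$, and
put $h=g-Pg$. Then $\|f-h\|<\varepsilon/2$. By Lemma~\ref{lema:away}(3),
$|f-h|\leq\sum_k|\delta_{y_k}|$ for a sequence with
$\sum_k\|y_k\|<\varepsilon/2$. Let $u$, $M$ and $\omega$ be associated with
$g$, and choose $\eta>0$ such that $\omega(\eta)M<\varepsilon/2$. Formula
\eqref{eq:first-order} with $s=1$ shows that
\[
 |f|\leq\omega(\eta)\sum_{j=1}^n|\delta_{x_j}|+\sum_k|\delta_{y_k}|
 \qquad\text{on }\{u<\eta\}.
\]
Hence $f\in Q[E]$. The remaining assertions follow because $P$ is a
contractive lattice projection onto $\FBL[E]$.
\end{proof}

\section{Consequences for subspaces and isomorphisms}\label{sec:consequences}

\subsection{Subspaces}

Let $F$ be a closed subspace of $E$. The inclusion induces the contractive
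homomorphism
\[
 J:\FA[F]\to\FA[E],\qquad (Jf)(x^*)=f(x^*|_F).
\]
It is injective by Corollary~\ref{cor:semiprime} and the Hahn--Banach theorem.
The corresponding map $\FBL[F]\to\FBL[E]$ is bounded below exactly when
operators from $F$ into $\ell_1^n$ extend to $E$ with a bound independent of
$n$ \cite[Section~3]{OTTT}. For $f$-algebras, the extended functionals must in
addition stay in the dual ball.

\begin{prop}\label{prop:subspaces}
For $C\geq1$, the following are equivalent.
\begin{enumerate}
\item $\|f\|\leq C\|Jf\|$ for all $f\in\FA[F]$.
\item For every admissible family $(\lambda_i,y_i^*)_i$ for $F$, there are
$x_i^*\in B_{E^*}$ with $x_i^*|_F=y_i^*$ and
$\sum_i\lambda_i|x_i^*(x)|\leq C\|x\|$ for all $x\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
If (2) holds, then $(\lambda_i/C,x_i^*)_i$ is admissible for $E$, and (1)
follows. Assume (1). We extend zero functionals by zero and combine equal
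functionals by adding their weights, so we may suppose that the $y_i^*$ are
distinct and nonzero. The functional $\psi(Jf)=\sum_i\lambda_if(y_i^*)$
satisfies $\psi(g)\leq C\|g^+\|$ on the range of $J$. Extend it to $\FA[E]$
subject to the same inequality. The extension is positive.

Choose pairwise disjoint $g_i\in C(B_{F^*})$ vanishing near $0$, with
$0\leq g_i\leq1$ and $g_i(y_i^*)=1$. They belong to $\FA[F]$ by
Lemma~\ref{lema:away}. Put
\[
 x_i^*(x)=\lambda_i^{-1}\psi\bigl((Jg_i)\delta_x\bigr)\qquad(x\in E).
\]
Then $x_i^*$ extends $y_i^*$, and
$|x_i^*(x)|\leq\lambda_i^{-1}\psi(Jg_i)\|x\|=\|x\|$. Since
$\sum_iJg_i\leq\one$, we also have
$\sum_i\lambda_i|x_i^*(x)|\leq\psi(|\delta_x|)\leq C\|x\|$.
\end{proof}

\begin{ex}\label{ex:hyperplane}
The map $J$ need not be bounded below when $F$ is a hyperplane. Let
$E=\ell_2\oplus\R$ with the equivalent norm
\[
 \|(x,t)\|=\max\Bigl\{\tfrac12\|x\|_2,\ \sup_i|x_i+t|\Bigr\},
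\]
and let $F=\ell_2\oplus\{0\}$. The first $N$ coordinate functionals on $F$,
with weights $1/(2\sqrt N)$, form an admissible family. An extension of the
$i$th coordinate functional has the form $(x,t)\mapsto x_i+c_it$. The vectors
$(0,1)$ and $(2e_i,-1)$ have norm one, so the extension can be contractive
only if $c_i=1$. Evaluating the inequality in (2) at $(0,1)$ gives
$C\geq\sqrt N/2$ for every $N$.
\end{ex}

\subsection{Isometries}

It is shown in~\cite{MLT} that spaces with smooth duals are isometric whenever
their free Banach $f$-algebras are. We do not decide this implication for
arbitrary spaces, but it is equivalent to the corresponding question for free
Banach lattices studied in~\cite{OTTT}.

\begin{prop}\label{prop:isometries}
For Banach spaces $E$ and $F$, the algebras $\FA[E]$ and $\FA[F]$ are
isometrically isomorphic if and only if $\FBL[E]$ and $\FBL[F]$ are lattice
isometric.
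\end{prop}

\begin{proof}
An isometric isomorphism of the algebras preserves the closed span of the
products. By Theorem~\ref{theo:decomposition}, it induces a lattice isometry
of the free Banach lattices. Conversely, let $S:\FBL[E]\to\FBL[F]$ be a
surjective lattice isometry. The contractions $x\mapsto S\delta_x$ and
$y\mapsto S^{-1}\delta_y$ extend to contractive homomorphisms between $\FA[E]$
and $\FA[F]$. On the free Banach lattices these extensions agree with $S$ and
$S^{-1}$, since they do so on the generators. Both compositions therefore fix
the generators, and the extensions are mutually inverse.
\end{proof}

\begin{ex}
An isometric automorphism of $\FA[E]$ need not be induced by an operator on
$E$. Let $E=\R\oplus_1L_1[0,1]$, so that $B_{E^*}=[-1,1]\times B_{L_\infty}$.
For $c\in[-1,1]$, let $g_c(t)=-1$ if $t<2c-1$ and $g_c(t)=1$ otherwise. Since
$c\mapsto g_cx$ is norm continuous for each $x\in L_1$, the involution
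$\Psi(c,v)=(c,g_cv)$ of $B_{E^*}$ is continuous. A family
$(\lambda_i,(c_i,v_i))_i$ is admissible exactly when
$\sum_i\lambda_i|c_i|\leq1$ and $\sum_i\lambda_i|v_i|\leq1$ almost everywhere.
Thus $\Psi$ preserves admissibility. It is the identity on $\{c<1/2\}$, so
$f\circ\Psi-f\in\FA[E]$ for all $f\in\FA[E]$ by Lemma~\ref{lema:away}. Hence
$f\mapsto f\circ\Psi$ is an isometric automorphism, although $\Psi$ is not
homogeneous.
\end{ex}

\subsection{Isomorphisms}

Equivalent norms on $E$ give isomorphic free Banach lattices. We finish by
showing that this fails for free Banach $f$-algebras. For a tuple
$\mathbf y=(y_1,\ldots,y_N)\in(B_{E^*})^N$, define
\[
 \sigma(\mathbf y)=\sup_{x\in B_E}\sum_{i=1}^N|y_i(x)|,\qquad
 \sigma^+(\mathbf y)=\inf_U\sup_{\mathbf y'\in U}\sigma(\mathbf y'),
\]
where $U$ ranges over the neighborhoods of $\mathbf y$ in $(B_{E^*})^N$.

\begin{lema}\label{lema:invariant}
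If $\FA[E]$ and $\FA[F]$ are isomorphic, there are a homeomorphism
$\Psi:B_{E^*}\to B_{F^*}$ and a constant $C\geq1$ such that, for all finite
tuples $\mathbf y$ in $B_{E^*}$,
\[
 C^{-1}\sigma(\mathbf y)\leq\sigma(\Psi\mathbf y)\leq C\sigma(\mathbf y),\qquad
 C^{-1}\sigma^+(\mathbf y)\leq\sigma^+(\Psi\mathbf y)\leq C\sigma^+(\mathbf y).
\]
Here $\Psi$ acts on tuples coordinatewise.
\end{lema}

\begin{proof}
Let $S:\FA[F]\to\FA[E]$ be an isomorphism. For $y\in B_{E^*}$, the
homomorphism $f\mapsto(Sf)(y)$ is a multiplicative functional on a Banach
algebra, so it has norm at most one. By uniqueness in
Theorem~\ref{theo:main}, it is evaluation at the point $\Psi(y)\in B_{F^*}$
given by $\Psi(y)(x)=(S\delta_x)(y)$. This formula shows that $\Psi$ is
continuous, and the same construction for $S^{-1}$ gives its inverse.

The functional $f\mapsto\sum_if(y_i)$ on $\FA[E]$ has norm
$\sigma(\mathbf y)$. The upper bound follows from \eqref{eq:intro-norm}, and
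the lower bound follows by testing on the functions $|\delta_x|$. This proves
the inequalities for $\sigma$ with $C=\max\{1,\|S\|,\|S^{-1}\|\}$. They pass
to $\sigma^+$ because $\Psi$ is a homeomorphism.
\end{proof}

In a Hilbert space, $\sigma^+$ is determined by the norms of the individual
entries, up to an error of at most $\sigma$.

\begin{lema}\label{lema:hilbert}
For $y\in B_{\ell_2}$, put $\kappa(y)=(1-\|y\|_2^2)^{1/2}$. Every finite tuple
$\mathbf y$ in $B_{\ell_2}$ satisfies
\[
 \sum_i\kappa(y_i)\leq\sigma^+(\mathbf y)
 \leq\sigma(\mathbf y)+\sum_i\kappa(y_i).
\]
\end{lema}

\begin{proof}
Let $(v_n)$ be an orthonormal sequence orthogonal to all the $y_i$. The
vectors $y_i+\kappa(y_i)v_n$ lie in $B_{\ell_2}$ and converge weakly to $y_i$.
Testing them on $v_n$ gives the first inequality. If $y'\in B_{\ell_2}$ tends
weakly to $y$, then
\[
 \|y'-y\|_2^2\leq1-2\langle y',y\rangle+\|y\|_2^2\longrightarrow\kappa(y)^2.
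\]
The second inequality now follows from
$\sigma(\mathbf y')\leq\sigma(\mathbf y)+\sum_i\|y_i'-y_i\|_2$.
\end{proof}

\begin{theo}\label{theo:renorming}
There is a Banach space $E$ isomorphic to $\ell_2$ such that $\FA[E]$ and
$\FA[\ell_2]$ are not isomorphic as Banach $f$-algebras.
\end{theo}

\begin{proof}
Let $H$ be a Hilbert space with orthonormal basis
$\{e_{ik},f_{il}:i,k,l\in\mathbb N\}$, and let $H_i$ be the closed span of
$\{f_{il}:l\in\mathbb N\}$. Put
\[
 B=\overline{\operatorname{conv}}
 \Bigl(\tfrac12B_H\cup\{\pm e_{ik}\pm f_{il}:i,k,l\in\mathbb N\}\Bigr).
\]
This set is symmetric and $\frac12B_H\subseteq B\subseteq\sqrt2B_H$. Hence it
is the dual ball of the space $E$ obtained by giving $H$ the equivalent norm
$\|x\|=\sup_{y\in B}\langle x,y\rangle$. Note that $e_{ik}\in B$,
$\|f_{il}\|=1$ and $B_E\subseteq2B_H$.

Fix $N$. For the rows $\mathbf r_i=(e_{i1},\ldots,e_{iN})$, we have
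\begin{equation}\label{eq:rows}
 \sigma(\mathbf r_i)\leq2\sqrt N,\qquad \sigma^+(\mathbf r_i)\geq N.
\end{equation}
The first estimate follows from orthogonality. For the second, the vectors
$e_{ik}+f_{il}\in B$ converge weakly to $e_{ik}$ as $l\to\infty$, and all $N$
of them take the value $1$ at $f_{il}$.

On the other hand, every tuple $\mathbf t=(e_{1k_1},\ldots,e_{Nk_N})$ with one
entry from each row satisfies
\begin{equation}\label{eq:transversal}
 \sigma^+(\mathbf t)\leq3\sqrt N.
\end{equation}
To see this, consider the weakly compact convex subsets of $\sqrt2B_H$
\[
 K_i=e_{ik_i}+B_{H_i},\qquad
 L_i=\{y\in\sqrt2B_H:\langle y,e_{ik_i}\rangle\leq\tfrac12\}.
\]
The convex hull of $K_i\cup L_i$ is weakly compact and contains the set
generating $B$, so it contains $B$. Let $\eta>0$, and suppose that $y_i\in B$
satisfies $\langle y_i,e_{ik_i}\rangle>1-\eta$. Write
$y_i=(1-\theta_i)a_i+\theta_ib_i$ with $a_i\in K_i$, $b_i\in L_i$ and
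$0\leq\theta_i\leq1$. Then $\theta_i\leq2\eta$, and so
$\|y_i-a_i\|_2\leq6\eta$. The vectors $a_1,\ldots,a_N$ are pairwise orthogonal
and have norm at most $\sqrt2$. Therefore
\[
 \sum_{i=1}^N|\langle y_i,x\rangle|\leq2\sqrt{2N}+12\eta N\qquad(x\in B_E).
\]
Letting $\eta\downarrow0$ proves \eqref{eq:transversal}.

Suppose that $\FA[E]$ and $\FA[\ell_2]$ are isomorphic. Let
$\Psi:B\to B_{\ell_2}$ and $C$ be given by Lemma~\ref{lema:invariant}, and
take $N>36C^4$. By \eqref{eq:rows} and Lemma~\ref{lema:hilbert}, for each
$i\leq N$,
\[
 \sum_{k=1}^N\kappa(\Psi e_{ik})
 \geq\sigma^+(\Psi\mathbf r_i)-\sigma(\Psi\mathbf r_i)
 \geq\frac NC-2C\sqrt N\geq\frac N{2C}.
\]
Choose $k_i\leq N$ with $\kappa(\Psi e_{ik_i})\geq1/(2C)$, and let $\mathbf t$
be the corresponding tuple. Lemma~\ref{lema:hilbert} and
\eqref{eq:transversal} give
\[
 \frac N{2C}\leq\sigma^+(\Psi\mathbf t)\leq3C\sqrt N,
\]
which contradicts $N>36C^4$.
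\end{proof}

\end{document}
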